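\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Vol}{Vol}

\title[Gelfand-Tsetlin, marked order and flow polytopes]{Gelfand-Tsetlin, marked order and flow polytopes:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, M\'esz\'aros and St.~Dizier proved that the marked order polytope of a strongly planar marked poset is a flow polytope. We give a short proof in which the inverse map is a recursion, checked by looking at a single extremal edge. We also derive from scratch their formulas for the volume and the integer point count of the Gelfand-Tsetlin polytope. The Baldoni--Vergne--Lidskii formula behind these is obtained by adding $1$ to every variable of a polynomial.
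\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a partition $\lambda=(\lambda_1,\dots,\lambda_n)\in\Z_{\geq 0}^n$. The points of the \textbf{Gelfand-Tsetlin polytope} $\GT(\lambda)$ are the real arrays $(x_{ij})_{1\leq i\leq j\leq n}$ with
\[
x_{1j}=\lambda_j\quad(1\leq j\leq n),\qquad\qquad x_{i-1,j-1}\geq x_{ij}\geq x_{i-1,j}\quad(2\leq i\leq j\leq n).
\]
Its volume is measured in the $d=\binom n2$ entries below the first row.

This polytope is both a marked order polytope \cite{ABS} and a flow polytope \cite{LMS1}. Liu, M\'esz\'aros and St.~Dizier \cite{LMS} built two theorems on these facts, and the purpose of this paper is to give simpler proofs of both. The first collects formulas for $\GT(\lambda)$. Its notation is explained in Section~\ref{sec:gt}.

\begin{theorem}[{\cite[Theorem 1.1]{LMS}}]
\label{thm:gt}
Let $\lambda\in\Z^n_{\geq 0}$ be a partition, and put $a_i=\lambda_i-\lambda_{i+1}$, $d=\binom n2$ and $r=\binom{n+2}{2}-3$. Then
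\begin{align}
\Vol\GT(\lambda)&=\prod_{1\leq i<j\leq n}\frac{\lambda_i-\lambda_j}{j-i}\label{eq:weylvol}\\
&=\sum_{b_1,\dots,b_{n-1}\geq 0}N(b_1,\dots,b_{n-1})\prod_{i=1}^{n-1}\frac{a_i^{b_i}}{b_i!}\label{eq:sytvol}\\
&=\sum_{j_1+\dots+j_{n-1}=d}K_{G_\lambda}(j_1-1,\dots,j_{n-1}-1,\underbrace{-1,\dots,-1}_{d-n+1},0,\dots,0)\prod_{i=1}^{n-1}\frac{a_i^{j_i}}{j_i!},\label{eq:kostvol}
\end{align}
and the number $L(\lambda)$ of integer points of $\GT(\lambda)$ is
\begin{align}
L(\lambda)&=\prod_{1\leq i<j\leq n}\frac{\lambda_i-\lambda_j+j-i}{j-i}\label{eq:weylpts}\\
&=\sum_{j_1+\dots+j_r=d}K_{G_\lambda}(j_1-1,\dots,j_d-1,j_{d+1},\dots,j_r,0)
\prod_{i=1}^{n-1}\binom{a_i+1}{j_i}\prod_{i=n}^{d}\binom{1}{j_i}\prod_{i=d+1}^{r}\binom{0}{j_i}.\label{eq:kostpts}
\end{align}
All summation indices are nonnegative integers.
\end{theorem}

Equations \eqref{eq:weylvol} and \eqref{eq:weylpts} are classical, and \eqref{eq:sytvol} is due to Postnikov \cite[Theorem 15.1]{Pos}. In \cite{LMS}, equations \eqref{eq:kostvol} and \eqref{eq:kostpts} are deduced from the Baldoni--Vergne--Lidskii formulas, which is where the work lies. Versions of those formulas have been proved by residues \cite{BV}, by subdivisions together with generating functions \cite{MM}, and by subdivisions or triangulations alone \cite{KMS,GHY}. Postnikov and Stanley observed that the Elliott--MacMahon algorithm also applies; see \cite[Section 7]{GHY}. We prove the formula that is needed directly, using only the fact that divided differences commute with translation.

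The second theorem is the main general result of \cite{LMS}. Its terms are defined in Section~\ref{sec:marked}.

\begin{theorem}[{\cite[Theorem 1.2]{LMS}}]
\label{thm:main}
Let $(P,A,\lambda)$ be a marked poset with a bounded strongly planar embedding. There is an affine bijection from $\OO(P,A)_\lambda$ onto the flow polytope $\F_{G_{(P,A,\lambda)}}$, and it is an integral equivalence whenever the markings are integers.
\end{theorem}

The bijection takes differences along the edges of the Hasse diagram. It goes back to the unmarked case, due to Postnikov and to M\'esz\'aros, Morales and Striker \cite{MMS}, and the problem is to invert it. The proof in \cite{LMS} does so by summing a flow along an arbitrary path from $\hat0$, and refers to \cite{MMS} for the method. Carrying this out takes two further arguments. One must show that the sum is independent of the path, which is done in \cite[Lemma 4.1]{MMS} by induction on the region enclosed between two paths. One must then show that the sums reproduce the markings. The first step is a case of planar duality, which appears in related settings in \cite{FK,RW}.

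Our proof needs neither step. We write the markings into the definition of the inverse, and we verify it with one conservation equation at one vertex. We never compare two paths, and we use no duality theorem, Euler formula or dimension count.

\medskip

\noindent{\bf Roadmap of the paper.} Section~\ref{sec:gt} sets up flows and proves Theorem~\ref{thm:gt}. Section~\ref{sec:marked} defines the objects in Theorem~\ref{thm:main}, and Section~\ref{sec:proof} proves it. The two proofs share only the definitions of Section~\ref{subsec:flows} and can be read in either order.

\section{Gelfand-Tsetlin polytopes and Kostant partition functions}
\label{sec:gt}

In this section we prove the Lidskii formula for integer flows and then specialize it to $\GT(\lambda)$.

\subsection{Background on flows}
\label{subsec:flows}

Let $G$ be a finite acyclic directed multigraph. The \textbf{netflow} of $f\in\R^{E(G)}$ at a vertex is the sum of $f$ over the outgoing edges minus its sum over the incoming edges. A \textbf{flow network} is such a graph with a prescribed netflow at every vertex. Its \textbf{flows} are the nonnegative $f$ with that netflow, and they form the \textbf{flow polytope} $\F_G$. The \textbf{Kostant partition function} $K_G(b)$ counts the integer flows with netflow vector $b$.

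An \textbf{integral equivalence} between two polytopes is an affine map that is a bijection between the polytopes and also between the integer points of their affine spans. We write $|b|$ for the sum of the entries of a vector $b$.

\subsection{The Lidskii formula via divided differences}

Let $G$ have vertices $1,\dots,r+1$, with every edge directed toward its larger end. Assume that each vertex $i\leq r$ has $o_i+1\geq1$ outgoing edges, and put $o=(o_1,\dots,o_r)$. For $b\in\Z^r$ abbreviate $K(b)=K_G(b,-|b|)$.

\begin{theorem}[Baldoni--Vergne--Lidskii formula \cite{BV}]
\label{thm:lidskii}
For every $a\in\Z^r_{\geq0}$,
\[
K(a)=\sum_{j\in\Z^r_{\geq0},\ |j|=|o|}K(j-o)\prod_{i=1}^r\binom{a_i+o_i}{j_i}.
\]
\end{theorem}

\begin{proof}
Give each vertex $i$ a variable $y_i$. For $i\leq r$, let $z_0,\dots,z_{o_i}$ be the variables at the heads of the edges leaving $i$. Define an operator $D_i$ on $\Z[y_1,\dots,y_{r+1}]$, linear over the polynomials not involving $y_i$, by
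\[
D_i(y_i^m)=\sum_{c\geq0,\ |c|=m-o_i}z_0^{c_0}\cdots z_{o_i}^{c_{o_i}},
\]
and let $D=D_r\cdots D_1$. Apply $D$ to a monomial $y^{b+o}=\prod_{i\leq r}y_i^{b_i+o_i}$, reading each $c_s$ as the flow on an edge. When $D_i$ acts on a term, the exponent of $y_i$ is $o_i+b_i$ plus the flow into $i$. So $D_i$ sums over all ways to distribute $b_i$ plus this inflow among the edges leaving $i$. Hence
\begin{equation}
\label{eq:D}
D(y^{b+o})=K(b)\,y_{r+1}^{|b|}\qquad\text{whenever }b+o\geq0,
\end{equation}
where both sides vanish if $|b|<0$.

Let $\tau$ be the substitution that adds $1$ to every variable. We claim that $\tau D_i=D_i\tau$. For $o_i=0$ and $o_i=1$, the only cases used in Theorem~\ref{thm:gt}, this is clear from the respective formulas
\[
D_i\phi=\phi|_{y_i=z_0}\qquad\text{and}\qquad D_i\phi=\frac{\phi|_{y_i=z_0}-\phi|_{y_i=z_1}}{z_0-z_1}\quad(z_0\neq z_1).
\]
In general it suffices to compare $\tau D_i(y_i^m)$ with $D_i((1+y_i)^m)$, treating the $z_s$ as distinct variables. Their coefficients of $z^k$ are the two sides of the Chu--Vandermonde identity
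\[
\sum_{c\geq 0,\ |c|=m-o_i}\ \prod_{s=0}^{o_i}\binom{c_s}{k_s}=\binom{m}{|k|+o_i},
\]
which follows by multiplying the series $\sum_{c\geq0}\binom{c}{k_s}t^c=t^{k_s}/(1-t)^{k_s+1}$. This proves the claim. Therefore
\[
K(a)(1+y_{r+1})^{|a|}=\tau D(y^{a+o})=D\tau(y^{a+o})=\sum_{j\geq0}D(y^j)\prod_{i=1}^r\binom{a_i+o_i}{j_i}.
\]
Now evaluate $D(y^j)$ by \eqref{eq:D} and set $y_{r+1}=0$.
\end{proof}

\begin{remark}
The operator $D_i$ is Newton's divided difference at the nodes $z_0,\dots,z_{o_i}$. Its values on powers and its translation invariance are classical; see the survey \cite{dB}. Since a divided difference is a sum of residues, the proof can be viewed as a polynomial counterpart of the residue computation of Baldoni and Vergne \cite{BV}.
\end{remark}

\subsection{Integer points and volume of the Gelfand-Tsetlin polytope}

For $n=1$ the network $G_\lambda$ is a single vertex and every expression in Theorem~\ref{thm:gt} equals $1$, so assume $n\geq2$.

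\begin{definition}[\cite{LMS1,LMS}]
The network $G_\lambda$ has $r+1$ vertices. In order, they are the $d$ vertices $v_{ij}$ with $2\leq i\leq j\leq n$, taken lexicographically, followed by
\[
v_{32},v_{43},\dots,v_{n+1,n},\qquad v_{3,n+1},v_{4,n+1},\dots,v_{n+1,n+1},\qquad v_{n+2,n+1}.
\]
Each of the first $d$ vertices $v_{ij}$ sends one edge to $v_{i+1,j}$ and one to $v_{i+1,j+1}$. Each of the two displayed lists forms a directed path, which continues to the sink $v_{n+2,n+1}$. The netflow is $\lambda_{j-1}-\lambda_j$ at $v_{2j}$, $\lambda_n-\lambda_1$ at the sink, and $0$ elsewhere.
\end{definition}

\begin{lemma}[\cite{LMS1}]
\label{lem:gtflow}
The number of integer flows on $G_\lambda$ is $L(\lambda)$.
\end{lemma}

\begin{proof}
Build an array and a flow together, row by row, putting $x_{i-1,j-1}-x_{ij}$ on the edge $(v_{ij},v_{i+1,j})$ and $x_{ij}-x_{i-1,j}$ on the edge $(v_{ij},v_{i+1,j+1})$ for $2\leq i\leq j\leq n$. Once the rows above row $i$ are chosen, the amount that must leave $v_{ij}$ is $x_{i-1,j-1}-x_{i-1,j}$. Indeed, this is the netflow if $i=2$, and it is the inflow $(x_{i-1,j-1}-x_{i-2,j-1})+(x_{i-2,j-1}-x_{i-1,j})$ if $i>2$. Splitting this amount into two nonnegative integers is the same as choosing an integer $x_{ij}\in[x_{i-1,j},x_{i-1,j-1}]$. The flow then extends uniquely along the two paths.
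\end{proof}

A \textbf{shifted standard tableau} $T$ numbers the cells $(i,j)$, $1\leq i\leq j\leq n$, with $1,\dots,\binom{n+1}2$ so that rows and columns increase. Let $N(b_1,\dots,b_{n-1})$ count those with $T(i,i)=i+b_1+\dots+b_{i-1}$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{thm:gt}]
In $G_\lambda$ we have $o_i=1$ for $i\leq d$ and $o_i=0$ for $d<i\leq r$. So Lemma~\ref{lem:gtflow} and Theorem~\ref{thm:lidskii} give \eqref{eq:kostpts}. Next, $\Vol\GT(\lambda)=\lim_{t\to\infty}t^{-d}L(t\lambda)$. Only the terms of \eqref{eq:kostpts} with $j_1+\dots+j_{n-1}=d$ survive in this limit, and they give \eqref{eq:kostvol}.

For the three older formulas we include the known arguments. Let $\Delta(\lambda)=\det\bigl[\binom{\lambda_i+n-i}{n-k}\bigr]_{i,k=1}^n$. Column operations reduce it to a Vandermonde determinant, which shows that it equals the product in \eqref{eq:weylpts}. Alternatively, subtract row $i+1$ from row $i$ for $i=1,\dots,n-1$ in turn, and expand along the last column. What remains is a determinant of size $n-1$ with entries
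\[
\binom{\lambda_i+n-i}{n-k}-\binom{\lambda_{i+1}+n-1-i}{n-k}=\sum_{\mu_i=\lambda_{i+1}}^{\lambda_i}\binom{\mu_i+n-1-i}{n-1-k}.
\]
By multilinearity, $\Delta(\lambda)=\sum_\mu\Delta(\mu)$, where $\mu$ runs over the possible second rows of an integer array. The count $L$ obeys the same recursion, and both equal $1$ for $n=1$. This proves \eqref{eq:weylpts}, and the limit above gives \eqref{eq:weylvol}.

Finally, following \cite{Pos}, place $x_{j-i+1,j}$ in the cell $(i,j)$. The diagonal then holds $\lambda$, and the inequalities of $\GT(\lambda)$ say that rows and columns weakly decrease. For each shifted standard tableau $T$, consider the arrays whose entries weakly decrease in the order given by $T$. These regions cover $\GT(\lambda)$, and any two meet in a set of volume zero. If $T$ is counted by $N(b_1,\dots,b_{n-1})$, its region is the product over $i$ of the simplices $\{\lambda_i\geq u_1\geq\dots\geq u_{b_i}\geq\lambda_{i+1}\}$, whose volumes are $a_i^{b_i}/b_i!$. This proves \eqref{eq:sytvol}.
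\end{proof}

\section{Marked order polytopes and their flow networks}
\label{sec:marked}

This section contains only the definitions needed to state Theorem~\ref{thm:main}. They come from \cite{ABS} and \cite[Section 4]{LMS}.

\begin{definition}
Let $P$ be a nonempty finite poset, let $A\subseteq P$ contain every minimal and every maximal element, and let $\lambda\colon A\to\R$ be order-preserving. The triple $(P,A,\lambda)$ is a \textbf{marked poset}, and the elements of $A$ are \textbf{marked}. The \textbf{marked order polytope} $\OO(P,A)_\lambda\subseteq\R^P$ consists of the order-preserving extensions of $\lambda$ to $P$.
\end{definition}

Form $\widehat P$ by adjoining a bottom element $\hat0$ and a top element $\hat1$, and mark them with the least and the greatest value of $\lambda$. We regard $\OO(P,A)_\lambda$ as a subset of $\R^{\widehat P}$ by appending these two constant coordinates. Let $E$ be the edge set of the Hasse diagram of $\widehat P$, and write $e^-$ and $e^+$ for the lower and upper ends of $e\in E$.

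A \textbf{bounded embedding} is a drawing of this Hasse diagram with rising edges and no crossings, enclosed by two extra arcs from $\hat0$ to $\hat1$, one on each side. By a \textbf{face} we mean a bounded face of the drawing. A face $F$ is enclosed by two rising paths from $\min F$ to $\max F$ that share only their ends, called its \textbf{left} and \textbf{right boundaries}. Each $e\in E$ lies on the left boundary of the face to its right, and on the right boundary of the face to its left. This standard description of the faces (see \cite{TT}) is already part of the setting of the theorem in \cite{LMS}.

\begin{definition}
A face is \textbf{marked} if its left boundary, ends included, contains a marked element. A bounded embedding is a \textbf{bounded strongly planar embedding} if $\min F$ and $\max F$ are marked for every marked face $F$.
\end{definition}

In such an embedding, the marked elements cut the left boundary of a marked face into \textbf{segments}, which are paths with marked ends and no other marked elements.

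\begin{definition}
\label{def:network}
The network $G_{(P,A,\lambda)}$ has edge set $E$ and the following vertices.
\begin{itemize}
\item Each unmarked face gives a vertex with netflow $0$. Its incoming edges are those of the right boundary, and its outgoing edges are those of the left boundary.
\item Each marked face $F$ gives a sink with netflow $\lambda(\min F)-\lambda(\max F)$. Its incoming edges are those of the right boundary.
\item Each segment, say from $p$ up to $q$, gives a source with netflow $\lambda(q)-\lambda(p)$. Its outgoing edges are those of the segment.
\end{itemize}
The two extra arcs are not in $E$, and we omit the isolated source and sink that would correspond to them.
\end{definition}

This is the network of \cite{LMS}, with each dual edge named after the Hasse edge that it crosses from right to left. The omission of the two isolated vertices is implicit there.

\section{From flows to points of marked order polytopes}
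\label{sec:proof}

We now prove the main theorem.

\begin{namedtheorem}[\ref{thm:main}]
Let $(P,A,\lambda)$ be a marked poset with a bounded strongly planar embedding. The linear map $\Gamma$ given by $(\Gamma x)(e)=x_{e^+}-x_{e^-}$ is a bijection from $\OO(P,A)_\lambda$ onto $\F_{G_{(P,A,\lambda)}}$, and it is an integral equivalence whenever the markings are integers.
\end{namedtheorem}

\begin{proof}
Let $X$ be the affine space of all $x\in\R^{\widehat P}$ that agree with $\lambda$ on the marked elements. Let $Y$ be the affine space of all $f\in\R^E$, of any sign, with the netflows of Definition~\ref{def:network}. The sum of $\Gamma x$ along a rising path from $p$ to $q$ is $x_q-x_p$. Applying this to boundaries and segments gives $\Gamma(X)\subseteq Y$.

For each unmarked $q$, let $e_q$ be the rightmost edge with upper end $q$. Given $f\in Y$, define $x=\Lambda f\in X$ from the bottom up by
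\begin{equation}
\label{eq:inverse}
x_q=\begin{cases}\lambda(q)&\text{if $q$ is marked,}\\ x_{e_q^-}+f(e_q)&\text{otherwise.}\end{cases}
\end{equation}
Every $x\in X$ satisfies this recursion with $f=\Gamma x$, so $\Lambda\Gamma x=x$.

Conversely, let $f\in Y$ and put $g=f-\Gamma\Lambda f$. Then $g$ has netflow $0$ at every vertex, and $g(e_q)=0$ for every unmarked $q$. Suppose that $g\neq0$. Let $q$ be minimal among the upper ends of edges on which $g$ is nonzero, and let $e$ be the rightmost edge with $e^+=q$ and $g(e)\neq0$. Let $F$ be the face to the right of $e$, and let $v$ be the tail of $e$ in the network. All edges at $v$ lie on the boundary of $F$. There are two cases, shown in Figure~\ref{fig:cases}.
\begin{itemize}
\item If $q$ is marked, then $F$ is marked, and the edges at $v$ form a segment whose top edge is $e$. The other edges at $v$ have upper ends below $q$.
\item If $q$ is unmarked, then $e\neq e_q$, so there is an edge $e'$ with upper end $q$ immediately to the right of $e$. By the choice of $e$ we have $g(e')=0$. Both $e$ and $e'$ bound $F$, so $q=\max F$. The edges at $v$ other than $e$ and $e'$ have upper ends below $q$.
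\end{itemize}
In both cases, $e$ is the only edge at $v$ on which $g$ is nonzero. This contradicts the fact that $g$ has netflow $0$ at $v$. Hence $\Gamma\Lambda f=f$.

Thus $\Gamma\colon X\to Y$ is an affine bijection with inverse $\Lambda$. It carries $\OO(P,A)_\lambda=\{x\in X\mid\Gamma x\geq0\}$ onto $\F_{G_{(P,A,\lambda)}}=\{f\in Y\mid f\geq0\}$, and therefore carries one affine span onto the other. If the markings are integers, then both $\Gamma$ and $\Lambda$ send integer points to integer points.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,scale=.9,
  mk/.style={circle,fill,inner sep=1.8pt},
  um/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw (0,0)--(0,2);
\draw[very thick] (0,2)--(0,3);
\node (v) at (1.2,1.5) {$v$};
\foreach \h in {0.1,1.5,2.9} {\draw[->,gray] (v)--(-.5,\h);}
\node[mk] at (0,0) {};
\node[um] at (0,1) {};
\node[um] at (0,2) {};
\node[mk,label=above:$q$] at (0,3) {};
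\node at (.25,2.7) {$e$};
\begin{scope}[xshift=6cm]
\draw (-1,2)--(-1,1)--(0,0)--(1,1.5)--(0,3);
\draw[very thick] (-1,2)--(0,3);
\node (w) at (0,1.5) {$v$};
\draw[->,gray] (w)--(-.85,3);
\draw[->,gray] (w)--(-1.5,1.5);
\draw[->,gray] (w)--(-.85,0);
\draw[->,gray] (1,2.8)--(w);
\draw[->,gray] (1,.2)--(w);
\node[um] at (-1,2) {};
\node[um] at (-1,1) {};
\node[um] at (0,0) {};
\node[um] at (1,1.5) {};
\node[um,label=above:$q$] at (0,3) {};
\node at (-.95,2.45) {$e$};
\node at (1.05,2.05) {$e'$};
\end{scope}
\end{tikzpicture}
\caption{The edges at $v$ when $q$ is marked (left) and unmarked (right). Marked elements are filled. Each network edge is drawn in gray across its Hasse edge.}
\label{fig:cases}
\end{figure}

\begin{remark}
Keeping the rightmost incoming edge at every vertex is a standard way to obtain a spanning tree of a plane bipolar orientation; see \cite[Section 3.2]{BBF}. In \eqref{eq:inverse} this tree is cut into a forest rooted at the marked elements. The extremal argument adapts the familiar proof that a nonzero circulation cannot be supported on a forest.
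\end{remark}

\begin{remark}
The standing conventions of \cite{LMS} on networks and polytopes were not used in the proof, and they are quickly recovered.
\begin{itemize}
\item The network is acyclic. Its graph does not depend on the values of $\lambda$, and for $\lambda=0$ the theorem says that $0$ is the only nonnegative circulation.
\item For integer markings both polytopes have integer vertices. If $x\in\OO(P,A)_\lambda$ takes a noninteger value $c$, then the coordinates equal to $c$ can be moved together slightly in either direction, so $x$ is not a vertex.
\item If a connected network is wanted, merge one vertex from each component into a single vertex and add their netflows. The flow polytope is unchanged, because within a component the equation at any one vertex follows from the others.
\end{itemize}
\end{remark}

\end{document}
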